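\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\dH}{\mathrm d_H}
\newcommand{\dI}{\mathrm d'_H}
\newcommand{\bH}{\mathrm b_H}
\newcommand{\cupop}{\mathbin{\cup^{\mathrm{op}}}}
\newcommand{\uHom}{\operatorname{\mathcal H\mathit{om}}}
\newcommand{\uExt}{\operatorname{\mathcal E\mathit{xt}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[Hochschild (co)homology via the cobar resolution]
{Hochschild (co)homology for Lie algebroids via the cobar resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

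\begin{document}

\begin{abstract}
Calaque, Rossi and Van den Bergh proved that the Hochschild (co)homology of a
locally free Lie algebroid, defined through Ext groups over its jet algebra,
agrees with the hypercohomology of the standard complexes, compatibly with cup
and cap products. We give a simpler proof in the same generality. It resolves
the structure sheaf on the right by tensor powers of the enveloping algebra.
The comparison then comes down to the Poincar\'e lemma for polynomials.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a new proof of the main theorem of \cite{CRV}. We work over
a field $k$ of characteristic zero. For a smooth $d$-dimensional variety $X$
with diagonal $\Delta$, Swan \cite{Swan} and C\u{a}ld\u{a}raru \cite{Cald}
consider the groups
\[
\HH^n(X)=\Ext^n_{X\times X}(\cO_\Delta,\cO_\Delta),\qquad
\HH_n(X)=\Ext^{d-n}_{X\times X}(\omega_\Delta^{-1},\cO_\Delta).
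\]
Composition of extensions turns the former into an algebra which acts on the
latter.

The proof of C\u{a}ld\u{a}raru's conjecture in \cite{CRV2} works instead with
complexes of poly-differential operators and poly-jets, which carry explicit
cup and cap products. One therefore has to know that the two descriptions
agree. For the cohomology of smooth schemes the comparison goes back to
Yekutieli \cite{Ye}. Calaque, Rossi and Van den Bergh
\cite[Theorem 13.1]{CRV} obtained it for cohomology and homology, with both
products, for any locally free Lie algebroid $\cL$ of finite rank on a ringed
site $(X,\cO)$. In that setting the jet algebra $J$ of $\cL$ takes the place of
$\cO_{X\times X}$. Their result is Theorem \ref{main} below.

Both \cite{Ye} and \cite{CRV} resolve $\cO$ on the left by a completed bar
complex. Cochains are the \emph{continuous} homomorphisms out of this complex,
and the main effort goes into showing that these compute $\Ext$. In
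\cite[\S\S9--10]{CRV} this takes an auxiliary category of discrete modules, a
comparison theorem for its derived functors, and limit arguments with truncated
Koszul and bar complexes. Homology is treated separately: it is rewritten as a
derived tensor product, and the bar complex is shown to compute that as well.

None of this is needed if one resolves $\cO$ on the right. Let $U$ be the
enveloping algebra of $\cL$ and $C$ the Hochschild cochain complex. Our proof
has three steps.
\begin{enumerate}
\item The cobar complex $I=U\otimes C$ resolves the $J$-module $\cO$. Local
coordinates in $J$ act on $U$ as partial derivatives, so the Poincar\'e lemma
gives $\Ext_\cO(\cE,C)=\Ext_J(\cE,\cO)$ for every $\cO$-module $\cE$. This
covers cohomology and homology at once.
\item Any product on $C$ with unit $1$ which extends $J$-linearly to $I$ must
induce the Yoneda product. The cup product and its opposite both extend.
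\item The cohomology sheaves of $C$ form an exterior algebra. Hence the chain
complex, which is dual to $C$, is quasi-isomorphic as a $C$-module to a twist
of $C$.
\end{enumerate}
Besides basic homological algebra we use only the Poincar\'e--Birkhoff--Witt
theorem. The proof in \cite{CRV} also quotes the commutativity of the cup
product up to homotopy and the description of the chain complex in
\cite[Prop.\ 1.11]{CDH}. Step (2) makes the first unnecessary, and we include a
short proof of the second. Our isomorphisms involve no choices. We do not
compare them with the particular maps constructed in \cite{CRV}.

The ingredients have well-known sources. The cobar resolution is classical
\cite{EM}; for Hopf algebroids see \cite{KP}. The operation $*$ in Lemma
\ref{extend} is the transpose of the action on the bar complex in
\cite[\S11]{CRV}, and step (2) is an argument of Eckmann--Hilton type (compare
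\cite{SA}). The map $\gamma$ in Lemma \ref{dual} is a case of Schauenburg's
Galois map (see \cite{KK}). Lemma \ref{hkr} is a form of the
Hochschild--Kostant--Rosenberg theorem (see \cite{Cal} for Lie algebroids).
Step (3) follows the pattern of duality by cap product with a fundamental
class, as in the treatment of Van den Bergh's duality \cite{VdB} in \cite{KK}.

\section{Notation and conventions}

We fix a site $X$ and a sheaf $\cO$ of commutative $k$-algebras on it. The
symbols $\otimes$, $\uHom$ and $(-)^*=\uHom(-,\cO)$ refer to $\cO$ unless a
subscript says otherwise. Formul\ae\ are written in terms of local sections,
and $\cH$ denotes (co)homology sheaves.

A chain complex is regarded as a cochain complex through $M_p=M^{-p}$. Tensor
products of complexes are formed with direct sums and the Koszul sign rule. In
particular $M[i]\otimes M'=(M\otimes M')[i]$, without signs.

\section{Preliminaries}

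\subsection{Sites}
Let $R$ be a sheaf of commutative $k$-algebras on $X$. We write $D(R)$ for the
derived category of $\Mod(R)$, so that
$\Ext^i_R(M,M')=\Hom_{D(R)}(M,M'[i])$. The Yoneda product is composition, and
we omit the shifts when we write it.

The following facts are standard \cite{SGA4,Stacks}. There are enough injective
$R$-modules. Hypercohomology $R^i\Gamma(X,M)=\Ext^i_R(R,M)$ is unchanged by
restriction of scalars. The sheaves $\uExt^i_R$ can be computed locally, from a
resolution of the first argument by free modules of finite rank when there is
one.

\subsection{Products in hypercohomology}\label{products}
Let $A$ be a complex of sheaves of $k$-vector spaces and $M$ a complex of
$R$-modules. An \emph{$R$-linear pairing} is a morphism of complexes of
$R$-modules $A\otimes_kM\to M$. No associativity is required. As $\otimes_k$ is
exact, a class $a\in R^i\Gamma(X,A)=\Hom_{D(k_X)}(k_X,A[i])$ gives a morphism
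\[
a_M:\ M=k_X\otimes_kM\xrightarrow{\,a\otimes\id\,}A[i]\otimes_kM
\longrightarrow M[i]
\]
in $D(R)$. This construction is compatible with restriction of scalars. If a
morphism of complexes $f:M\to M'$ respects given pairings then
\begin{equation}\label{natural}
f\circ a_M=a_{M'}\circ f.
\end{equation}
For $v\in\Ext^\bullet_R(\cE,M)$ we put $a\cdot v=a_M\circ v$, using the same
symbol as for the pairing. When $\cE=R$ this is the usual product induced on
hypercohomology.

\section{Lie algebroids, enveloping algebras and jet bundles}

\subsection{Lie algebroids and their enveloping algebras}
Let $\cL$ be a Lie algebroid on $X$. Thus $\cL$ is both an $\cO$-module and a
$k$-Lie algebra acting on $\cO$ by derivations, with $(fl)(g)=f\,l(g)$ and
$[l,fl']=l(f)l'+f[l,l']$. We assume that $\cL$ is locally free of rank $d$.

We view the enveloping algebra $U=\mathrm U_X\cL$ as an $\cO$-module by left
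multiplication. Left $U$-modules are the same as $\cO$-modules with a flat
$\cL$-connection, and $\nabla_u$ denotes the action of $u\in U$. Examples are
$\cO$, $U$ and, by the Leibniz rule, tensor products of $U$-modules. The maps
\[
\Delta(u)=\sum u_{(1)}\otimes u_{(2)}=\nabla_u(1\otimes1)\in U\otimes U,
\qquad \epsilon_U(u)=\nabla_u(1)\in\cO
\]
are $U$-linear and make $U$ a cocommutative $\cO$-coalgebra. In any tensor
product of $U$-modules one has
\begin{equation}\label{diagonal}
\nabla_u(m\otimes m')=\sum\nabla_{u_{(1)}}m\otimes\nabla_{u_{(2)}}m'.
\end{equation}

The Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 3.1]{Rine} says that
$\gr U$, for the filtration $F^\bullet U$ by order, is the symmetric algebra
$\mathrm S\cL$. So if $e_1,\dots,e_d$ is a local basis of $\cL$, the monomials
$e^a=e_1^{a_1}\cdots e_d^{a_d}$ form a local basis of $U$. Since
$\Delta e^a=\sum_b\binom ab e^b\otimes e^{a-b}$, the rule $e^a\mapsto t^a$
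defines a local isomorphism of coalgebras
\begin{equation}\label{localU}
U\cong\cO\otimes_kk[t_1,\dots,t_d],\qquad (\Delta g)(t',t'')=g(t'+t''),
\end{equation}
which preserves $1$.

\subsection{Jet bundles}
The jet algebra $J=\mathrm J_X\cL=U^*$ is the commutative $\cO$-algebra dual to
the coalgebra $U$. It has the augmentation $\epsilon(\alpha)=\alpha(1)$, and it
acts on $U$ by
\begin{equation}\label{action}
\alpha\cdot u=\sum\alpha(u_{(1)})u_{(2)}.
\end{equation}
By coassociativity $\Delta:U\to U\otimes U$ is $J$-linear when $J$ acts on the
first factor of the target. Dualizing \eqref{localU}, with $x^a$ dual to
$t^a/a!$, we find that locally
\begin{equation}\label{localJ}
J\cong\cO[[x_1,\dots,x_d]],\qquad
x_i\text{ acts on $U$ as }\partial/\partial t_i.
\end{equation}
The $x_i$ form a regular sequence in every ring of sections of
$\cO[[x_1,\dots,x_d]]$. Hence the Koszul complex
\[
K=\Bigl(J\otimes_k{\textstyle\bigwedge}(\xi_1,\dots,\xi_d),\
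\sum x_i\,\partial/\partial\xi_i\Bigr)
\]
is a local free resolution of $\cO=J/\ker\epsilon$.

\section{Hochschild (co)homology and the standard complexes}

\subsection{Hochschild (co)homology}
Restriction along $\epsilon$ is an exact functor $\Mod(\cO)\to\Mod(J)$, which
we omit from the notation. The groups defined in \cite[\S6]{CRV} are
\[
\HH^n_\cL(X)=\Ext^n_J(\cO,\cO),\qquad
\HH_n^\cL(X)=\Ext^{d-n}_J(\wedge^d\cL,\cO).
\]
Their algebra and module structures are given by the Yoneda product.

\subsection{The Hochschild cochain complex}
The complex $C=\mathrm{HC}^\bullet_{\cL,X}$ has terms $C^p=U^{\otimes p}$ for
$p\ge0$. Its differential is zero on $C^0$, and for $p>0$ it is
\[
\dH D=D\otimes1-\Delta_pD+\dots+(-1)^p\Delta_1D+(-1)^{p+1}1\otimes D,
\]
where $\Delta_i$ applies $\Delta$ to factor number $i$. Comparing terms gives
\begin{equation}\label{leibnizC}
\dH(D\otimes E)=D\otimes\dH E+(-1)^{|E|}\dH D\otimes E.
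\end{equation}
Therefore the cup product and its opposite,
\[
D\cup E=(-1)^{|D||E|}D\otimes E,\qquad D\cupop E=E\otimes D,
\]
are $\cO$-linear pairings $C\otimes_kC\to C$. Both have the unit $1\in C^0$.

\subsection{The Hochschild chain complex}
We recall the definition from \cite[\S8]{CRV}. The completed tensor powers of
$J$ are
\[
J^{\hat\otimes\,q+1}=\varprojlim_n\,((F^nU)^*)^{\otimes q+1}
=(U^{\otimes q+1})^*.
\]
They carry the operations
\begin{align*}
\bH(\alpha_0\otimes\dots\otimes\alpha_q)
&=\sum_{i=0}^{q-1}(-1)^i\alpha_0\otimes\dots\otimes\alpha_i\alpha_{i+1}
\otimes\dots\otimes\alpha_q\\
&\qquad+(-1)^q\alpha_q\alpha_0\otimes\alpha_1\otimes\dots\otimes\alpha_{q-1},\\
D\cap(\alpha_0\otimes\dots\otimes\alpha_q)
&=\alpha_0({}^2\nabla_{D_1}\alpha_1)\cdots({}^2\nabla_{D_p}\alpha_p)
\otimes\alpha_{p+1}\otimes\dots\otimes\alpha_q,
\end{align*}
where $D=D_1\otimes\dots\otimes D_p$ and
$({}^2\nabla_u\alpha)(u')=\alpha(u'u)$. The cap product is zero for $p>q$, and
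$f\in C^0$ acts by ${}^2\nabla_f$ on $\alpha_0$.\footnote{This is written
$f\alpha_0$ in \cite{CRV}. Either expression becomes multiplication by $f$
after applying the map $\pi$ of Lemma \ref{dual}.}

The Grothendieck connection on $(U^{\otimes q+1})^*$ is
$({}^G\nabla_l\alpha)(y)=l(\alpha(y))-\alpha(\nabla_ly)$. It acts on $J$ by
derivations which commute with ${}^2\nabla$, so $\bH$ and $D\cap-$ preserve its
flat sections. These flat sections form the Hochschild chain complex
$N=\mathrm{HC}^\cL_{X,\bullet}$. In other words
$N_q=\uHom_U(U\otimes C^q,\cO)$.

\begin{lemma}\label{dual}
The map $\pi(\alpha)=\alpha(1\otimes-)$ identifies $N_q$ with $(C^q)^*$. Under
this identification
\begin{equation}\label{transpose}
(\bH\alpha)(E)=(-1)^{|E|+1}\alpha(\dH E),\qquad
(D\cap\alpha)(E)=\alpha(D\otimes E).
\end{equation}
\end{lemma}

\begin{proof}
Let $U^r$ be $U$ with $\cO$ acting by right multiplication, and consider the
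morphism of left $U$-modules
\[
\gamma:U^r\otimes C^q\to U\otimes C^q,\qquad
u\otimes D\mapsto\nabla_u(1\otimes D),
\]
whose source is the module induced from the $\cO$-module $C^q$. Filter both
sides by the order of the first factor. By the Leibniz rule $\gamma$ preserves
the filtrations and induces the identity of $\mathrm S\cL\otimes C^q$. So it is
an isomorphism, and the first claim is the universal property of an induced
module.

On all of $J^{\hat\otimes\,q+1}$ the map $\pi$ is given by
$\alpha_0\otimes\dots\otimes\alpha_q\mapsto
\epsilon(\alpha_0)\alpha_1\otimes\dots\otimes\alpha_q$. Now $\epsilon$ is
multiplicative, the product of $J$ is dual to $\Delta$, and
$\epsilon({}^2\nabla_u\alpha_i)=\alpha_i(u)$. For a pure tensor $\alpha$ this
gives
\begin{align*}
\pi(\bH\alpha)(E)&=\pi(\alpha)\bigl(1\otimes E-\Delta_1E+\dots
+(-1)^{q-1}\Delta_{q-1}E+(-1)^qE\otimes1\bigr),\\
\pi(D\cap\alpha)(E)&=\pi(\alpha)(D\otimes E).
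\end{align*}
By continuity the same holds for all $\alpha$, which proves \eqref{transpose}.
\end{proof}

From now on we use only this description of $N$. It makes $N$ a complex of
$\cO$-modules, and by \eqref{leibnizC} and \eqref{transpose} the cap product is
a morphism of complexes $C\otimes N\to N$.

\section{The cobar resolution}

For $p\ge0$ put $I^p=U\otimes C^p$, with $J$ acting on the first factor through
\eqref{action}. Number the factors $0,\dots,p$ and define
\[
\dI y=y\otimes1-\Delta_py+\dots+(-1)^{p+1}\Delta_0y.
\]
Each term is $J$-linear. As in \eqref{leibnizC} we have
\begin{equation}\label{leibnizI}
\dI(y\otimes E)=y\otimes\dH E+(-1)^{|E|}\dI y\otimes E
\qquad(y\in I,\ E\in C).
\end{equation}
It follows that
$\dI\dI(u\otimes E)=(\Delta_1\Delta u-\Delta_0\Delta u)\otimes E=0$ for
$u\in U$, so $I$ is a complex of $J$-modules. Since $\dI1=0$ and
$\alpha\cdot1=\epsilon(\alpha)$, the map
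\[
\iota:C\to I,\qquad E\mapsto1\otimes E
\]
is a morphism of complexes of $J$-modules, where $J$ acts on $C$ through
$\epsilon$. Let $\eta:\cO\to I$ be its restriction to the subcomplex $C^0=\cO$.

\begin{lemma}\label{cobar}
\leavevmode
\begin{enumerate}
\item $\eta$ is a quasi-isomorphism.
\item $\iota$ identifies $C^p$ with $\uHom_J(\cO,I^p)$, and
$\uExt^i_J(\cO,I^p)=0$ for $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Augment $I$ by $I^{-1}=\cO$ using $\eta$, and let
$s=\epsilon_U\otimes\id:I^p\to I^{p-1}$, with $s=0$ on $I^{-1}$. We have
$s\Delta_0=\id$, and the other terms of $s\dI$ add up to $\dI s$. Thus
$s\dI-\dI s=(-1)^{p+1}\id$ on $I^p$, and the augmented complex is exact.

(2) The claim is local, so we may compute with the Koszul resolution $K$. By
\eqref{localU} and \eqref{localJ} we have $I^p=k[t_1,\dots,t_d]\otimes_kC^p$,
with $x_i$ acting as $\partial/\partial t_i$. Hence, up to the sign of the
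differential,
\[
\uHom_J(K,I^p)=\Omega^\bullet_{k[t_1,\dots,t_d]/k}\otimes_kC^p,
\]
where the first factor is the de Rham complex. By the Poincar\'e lemma the
cohomology of that factor consists of the constants in degree zero.
\end{proof}

\begin{proposition}\label{theta}
For every $\cO$-module $\cE$ and every $n$ the map
\[
\theta_\cE:\Ext^n_\cO(\cE,C)\to\Ext^n_J(\cE,\cO),\qquad
v\mapsto\eta^{-1}\circ\iota\circ v
\]
is an isomorphism. Here the composition is taken in $D(J)$.
\end{proposition}

\begin{proof}
The functor $G=\uHom_J(\cO,-)$ sends a $J$-module to its submodule annihilated
by $\ker\epsilon$. It is right adjoint to the exact functor
$\Mod(\cO)\to\Mod(J)$, so it preserves injectives.

Choose a quasi-isomorphism $j:I\to Q$, with $Q$ a bounded below complex of
injective $J$-modules. By Lemma \ref{cobar}(2) the terms of $I$ are $G$-acyclic
and $GI=C$. Hence $Gj:C\to GQ$ is an injective resolution over $\cO$, and
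\[
\Ext^n_\cO(\cE,C)=H^n\Hom_\cO(\cE,GQ)=H^n\Hom_J(\cE,Q)=\Ext^n_J(\cE,I).
\]
This identification is $v\mapsto\iota\circ v$, because $Gj$ followed by the
inclusion $GQ\subset Q$ is $j\iota$. Finally $\eta$ is invertible in $D(J)$ by
Lemma \ref{cobar}(1).
\end{proof}

\section{Discussion of the cup product}

\begin{lemma}\label{extend}
Each of $\cup$ and $\cupop$ extends along $\iota$ to a $J$-linear pairing
$C\otimes_kI\to I$.
\end{lemma}

\begin{proof}
By \eqref{leibnizI} we may take $D\cupop y=y\otimes D$. To extend $\cup$ put,
for $u\in U$ and $D,E\in C$,
\[
D*(u\otimes E)=\nabla_u(1\otimes D)\otimes E
=\sum u_{(1)}\otimes\nabla_{u_{(2)}}D\otimes E.
\]
This is $\cO$-linear in $u$ and in $E$, hence well defined. It is $J$-linear
because $\Delta$ is, and $D*\iota(E)=\iota(D\otimes E)$. So
$D\cup y=(-1)^{|D||y|}D*y$ is the required extension provided that
\begin{equation}\label{star}
\dI(D*y)=D*\dI y+(-1)^{|y|}\dH D*y.
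\end{equation}
Since $D*(y\otimes E)=(D*y)\otimes E$, formula \eqref{leibnizI} reduces
\eqref{star} to the case $y=u\in I^0$. Put $z=1\otimes D$. All the $\Delta_i$
commute with $\nabla_u$, so by \eqref{diagonal}
\[
\dI\nabla_uz-\nabla_u\dI z=(\nabla_uz)\otimes1-\nabla_u(z\otimes1)
=D*(u\otimes1-\Delta u)=D*\dI u.
\]
This is \eqref{star}, as $\nabla_uz=D*u$ and
$\nabla_u\dI z=\nabla_u(1\otimes\dH D)=\dH D*u$.
\end{proof}

Define
\[
\Phi=\theta_\cO:R^n\Gamma(X,C)\xrightarrow{\ \cong\ }\HH^n_\cL(X).
\]
By the definition of $\eta$ we have $\Phi(1)=\id_\cO$.

\begin{proposition}\label{cup}
For $a\in R^\bullet\Gamma(X,C)$ and $v\in\Ext^\bullet_\cO(\cE,C)$ one has
\[
\theta_\cE(a\cup v)=\Phi(a)\circ\theta_\cE(v)=\theta_\cE(a\cupop v).
\]
\end{proposition}

\begin{proof}
Let the dot stand for either product, extended to $I$ by Lemma \ref{extend}.
Applying \eqref{natural} to $\iota$ we get
\[
\theta_\cE(a\cdot v)=\eta^{-1}\circ\iota\circ a_C\circ v
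=\eta^{-1}\circ a_I\circ\iota\circ v
=(\eta^{-1}\circ a_I\circ\eta)\circ\theta_\cE(v).
\]
The special case $\cE=\cO$, $v=1$ shows that
$\eta^{-1}\circ a_I\circ\eta=\Phi(a)$.
\end{proof}

\section{Discussion of the cap product}

\begin{lemma}\label{hkr}
The inclusion $\cL\subset C^1$ induces an isomorphism of algebras
$\wedge^\bullet\cL\cong\cH^\bullet(C)$. Locally $C$ is homotopy equivalent, as
a complex of $\cO$-modules, to $\cH^\bullet(C)$ with zero differential.
\end{lemma}

\begin{proof}
Sections of $\cL$ are cocycles, so the tensor algebra of $\cL$ maps to
$\cH^\bullet(C)$, and both claims can be checked locally. By \eqref{localU} we
may assume that $C=\cO\otimes_kA$ as DG-algebras, where $A$ is the Hochschild
cochain complex of the abelian Lie algebra $k^d$, viewed as a Lie algebroid
over a point. Any complex of vector spaces is homotopy equivalent to its
cohomology. This gives the second claim, and also
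$\cH^\bullet(C)=\cO\otimes_kH^\bullet(A)$.

Propositions \ref{theta} and \ref{cup}, applied to $k^d$, identify the algebra
$H^\bullet(A)$ with $\Ext^\bullet_{k[[x]]}(k,k)$. The latter is the exterior
algebra on its part of degree one. Indeed the $\partial/\partial\xi_i$ are
anticommuting cocycles in the endomorphism complex of $K$, and their
square-free products map to a basis of $\Hom_{k[[x]]}(K,k)$, whose differential
is zero. Finally $H^1(A)$ consists of the polynomials with
$g(t'+t'')=g(t')+g(t'')$. These are the linear forms, so $\cH^1(C)=\cL$.
\end{proof}

Put $\omega=(\wedge^d\cL)^*$. Duals preserve homotopy equivalences, so Lemmas
\ref{dual} and \ref{hkr} give
\[
\cH_q(N)=\cH^q(C)^*=(\wedge^q\cL)^*.
\]
Let $Z\subset N$ be the subcomplex made up of the $N_q$ with $q>d$ and the
cycles in $N_d$. As $N$ has no homology above degree $d$, the projection
$Z\to\cH_d(N)[d]=\omega[d]$ is a quasi-isomorphism.

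\begin{proposition}\label{cap}
The morphisms
\[
C\otimes\omega[d]\longleftarrow C\otimes Z\xrightarrow{\ \cap\ }N
\]
are quasi-isomorphisms. They respect the pairings with $C$ given by
$\cupop\otimes\id$ on the two tensor products and by $\cap$ on $N$.
\end{proposition}

\begin{proof}
The left arrow respects the pairings because it does not involve the factor
$C$. The right arrow does so because $(E\otimes D)\cap\alpha=D\cap(E\cap\alpha)$
by \eqref{transpose}.

By Lemma \ref{hkr}, $C$ is locally homotopy equivalent to a free graded module
of finite rank with zero differential. Hence
$\cH(C\otimes M)=\cH(C)\otimes\cH(M)$ for every complex $M$. In particular the
left arrow is a quasi-isomorphism. By \eqref{transpose} the right arrow induces
the maps
\[
\wedge^p\cL\otimes(\wedge^d\cL)^*\to(\wedge^{d-p}\cL)^*,\qquad
D\otimes\alpha\mapsto(-1)^{p(d-p)}\alpha(D\wedge-)
\]
on cohomology sheaves. They are isomorphisms since the exterior product
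$\wedge^p\cL\otimes\wedge^{d-p}\cL\to\wedge^d\cL$ is a perfect pairing.
\end{proof}

\section{Main result}

We can now deduce \cite[Theorem 13.1]{CRV}.

\begin{theorem}\label{main}
Let $(X,\cO)$ be a ringed site over a field of characteristic zero, and let
$\cL$ be a Lie algebroid on it, locally free of rank $d$. For all $n$ there are
canonical isomorphisms
\begin{align*}
\Phi&:R^n\Gamma(X,\mathrm{HC}^\bullet_{\cL,X})\xrightarrow{\ \cong\ }
\HH^n_\cL(X),\\
\Psi&:\HH_n^\cL(X)\xrightarrow{\ \cong\ }
R^{-n}\Gamma(X,\mathrm{HC}^\cL_{X,\bullet})
\end{align*}
which satisfy $\Phi(1)=1$ and
\[
\Phi(a\cup b)=\Phi(a)\circ\Phi(b),\qquad
\Psi(\Phi(a)\circ w)=a\cap\Psi(w)
\]
for $a,b\in R^\bullet\Gamma(X,\mathrm{HC}^\bullet_{\cL,X})$ and
$w\in\HH_\bullet^\cL(X)$. Thus $(\Phi,\Psi^{-1})$ preserves the algebra and
module structures.
\end{theorem}

\begin{proof}
The assertions about $\Phi$ alone are Propositions \ref{theta} and \ref{cup}
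for $\cE=\cO$. Define $\Psi$ as the composition
\begin{align*}
\Ext^{d-n}_J(\wedge^d\cL,\cO)
&\cong\Ext^{d-n}_\cO(\wedge^d\cL,C)\\
&\cong\Ext^{d-n}_\cO(\cO[d],C\otimes\omega[d])
=R^{-n}\Gamma(X,C\otimes\omega[d])\\
&\cong R^{-n}\Gamma(X,N).
\end{align*}
The first isomorphism is the inverse of $\theta_{\wedge^d\cL}$. By Proposition
\ref{cup} it turns composition with $\Phi(a)$ into composition with $a_C$,
formed with respect to $\cupop$. The second comes from the autoequivalence
$-\otimes\omega[d]$ of $D(\cO)$, which sends $a_C$ to $a_{C\otimes\omega[d]}$.
The third is given by Proposition \ref{cap}. By \eqref{natural} it turns
composition with $a_{C\otimes\omega[d]}$ into composition with $a_N$, which is
$a\cap-$.
\end{proof}

\end{document}
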